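\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Expanders and coarse embeddability]{Expanders and coarse embeddability\\ into a $\CAT$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskenazis, Mendel and Naor (2019) asked whether some metric space of bounded geometry has no coarse embedding into any $\CAT$ space. Mendel and Naor (2015) asked whether every $\CAT$ space admits a sequence of expanders. We prove that the two problems are equivalent. More precisely, either one sequence of bounded degree graphs is an expander with respect to all $\CAT$ spaces, or every metric space of bounded geometry embeds coarsely into a $\CAT$ space and every finitely generated sofic group acts properly on one. We do not decide which alternative holds. We also obtain an unconditional criterion for coarse embeddability into a $\CAT$ space.
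\end{abstract}

\maketitle

\section{Introduction}

All $\CAT$ spaces in this paper are complete, and their dimension is not restricted. For a map $f$ into a $\CAT$ space $(Y,d_Y)$, we write $D_f(x,y)=d_Y(f(x),f(y))^2$. Let $V$ be a finite set, let $\mu$ and $\nu$ be probability measures on $V\times V$, and let $K\geq 0$. The inequality
\begin{equation}\label{qm}
\sum_{x,y\in V}\mu(x,y)D_f(x,y)\leq K\sum_{x,y\in V}\nu(x,y)D_f(x,y)
\end{equation}
is a {\em $\CAT$ quadratic metric inequality} if it holds for all maps $f$ from $V$ into all $\CAT$ spaces.

Andoni, Naor and Neiman \cite{ANN} showed that such inequalities determine which finite metric spaces embed isometrically into $\CAT$ spaces, and they exhibited a large family of them. Toyoda proved that four-point inequalities suffice for five points \cite{T5}, whereas the family of \cite{ANN} does not suffice for six \cite{T}. For the isometric problem in general, the following is now known.

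\begin{theorem}[Lebedeva and Petrunin \cite{LP}]
Finite subsets of $\CAT$ spaces are characterized by an algorithmically generated list of quadratic metric inequalities. No algorithm decides whether a finite metric space with rational squared distances embeds isometrically into a $\CAT$ space.
\end{theorem}

Our subject is what these inequalities can detect at large scales. A map $f$ between metric spaces is a {\em coarse embedding} if the distance between $f(x)$ and $f(y)$ is bounded above and below by nondecreasing functions of the distance between $x$ and $y$ that tend to infinity. The next theorem answered a question of Gromov \cite{Gr93}.

\begin{theorem}[Eskenazis, Mendel and Naor \cite{EMN}]
For $p>2$, the space $\ell_p$ has no coarse embedding into any $\CAT$ space.
\end{theorem}

The spaces that come from finitely generated groups have {\em bounded geometry}: for each $r$, the cardinalities of the balls of radius $r$ are uniformly bounded. It is asked in \cite[Section 1.3.1]{EMN} whether a space of bounded geometry can fail to embed coarsely into every $\CAT$ space. The standard way to produce such a space would be through expanders.

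\begin{definition}
Let $G$ be a finite regular graph, with loops and multiple edges allowed. For a $\CAT$ space $Y$, let $\gamma(G,Y)$ be the least $K\in[0,\infty]$ for which \eqref{qm} holds for all $f:V(G)\to Y$, where $\mu$ is uniform on pairs of vertices and $\nu$ is uniform on oriented edges. Put $\gamma(G)=\sup_Y\gamma(G,Y)$. Graphs $G_n$ of a common degree with $|V(G_n)|\to\infty$ form an {\em expander with respect to $Y$} if $\sup_n\gamma(G_n,Y)<\infty$.
\end{definition}

Some classical expanders do embed into $\CAT$ spaces, by a construction of Gromov \cite{Gr01} and Kondo \cite{Ko}. Mendel and Naor \cite{MN15} found other graphs that are expanders with respect to certain spaces of this kind. They asked whether every $\CAT$ space admits an expander, and whether one sequence can serve for all of them. Both questions appear to be open, and it is pointed out in \cite{EMN} that it is unclear whether the bounded geometry problem can be approached through expanders at all. Our main result shows that nothing is lost by that approach. It also expresses these problems as one numerical question about the inequalities \eqref{qm}.

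\begin{definition}
The inequality \eqref{qm} has {\em degree at most $d$} if $\nu$ is symmetric, vanishes on the diagonal, and for each $x$ there are at most $d$ points $y$ with $\nu(x,y)>0$. Its {\em entropy} $H(\mu)$ is the conditional Shannon entropy of $y$ given $x$, where $(x,y)$ has law $\mu$.
\end{definition}

\begin{theorem}\label{main-th}
The following statements are equivalent.
\begin{enumerate}
\item[$\mathrm{(i)}$] Some metric space of bounded geometry has no coarse embedding into any $\CAT$ space.
\item[$\mathrm{(ii)}$] There are regular graphs $G_n$ of a common degree with $|V(G_n)|\to\infty$ and $\sup_n\gamma(G_n)<\infty$.
\item[$\mathrm{(iii)}$] Every $\CAT$ space admits an expander.
\item[$\mathrm{(iv)}$] For some $d$, the ratio $H(\mu)/(K+1)$ is unbounded over the $\CAT$ quadratic metric inequalities of degree at most $d$.
\end{enumerate}
\end{theorem}

The implications $\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(i)}$ are standard, and the content of the theorem is $\mathrm{(i)}\Rightarrow\mathrm{(iv)}\Rightarrow\mathrm{(ii)}$. There is also an equivariant consequence. We call an isometric action {\em proper} if only finitely many group elements move a given point by less than a given distance.

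\begin{corollary}\label{main-coro}
If some finitely generated sofic group, for instance a residually finite one, has no proper isometric action on a $\CAT$ space, then the statements of Theorem~\ref{main-th} hold.
\end{corollary}

By duality, a failure of coarse embeddability is witnessed by inequalities in which $\mu$ is supported on distant pairs (see Tessera \cite{Te}). However, such a $\mu$ may be supported on a matching, in which case its entropy is zero. The following unconditional criterion is what allows us to pass from distance to entropy. Its hypothesis permits $f$ to identify points that are arbitrarily far apart.

\begin{theorem}\label{criterion-th}
Let $X$ be a metric space of bounded geometry. Suppose that a map $f$ from $X$ into a $\CAT$ space satisfies
\[
\sup_{d_X(x,y)\leq r}D_f(x,y)<\infty\quad\text{for every }r,\qquad
\sup_{x\in X}\sum_{y\in X}e^{-D_f(x,y)}<\infty .
\]
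Then $X$ embeds coarsely into some $\CAT$ space.
\end{theorem}

\begin{remark}
We have not been able to determine whether the statements of Theorem~\ref{main-th} are true. Also, the graphs in $\mathrm{(ii)}$ are built from high Cartesian powers, and we do not claim that they lie in the space of $\mathrm{(i)}$. For Hilbert targets, Arzhantseva and Tessera \cite{AT} showed that a nonembeddable space of bounded geometry need not contain expanders, even weakly.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{prelim-sec} collects three known tools. In Section~\ref{entropy-sec}, we turn an inequality of large entropy into expanders. In Section~\ref{cone-sec}, we construct a $\CAT$ space that is branched over a cone, and use it to separate distant points. Section~\ref{proof-sec} completes the proofs.

\section{Inequalities of Enflo and of Mendel--Naor}\label{prelim-sec}

We refer to \cite{BH} for the basic theory. The class of $\CAT$ spaces is closed under rescaling, $\ell_2$-products and ultralimits. Hence the functions $D_f$ on a fixed set form a convex cone. A random point $\xi$ of a $\CAT$ space $Y$ with finitely many values has a barycenter $\mathrm{bar}(\xi)$, and
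\begin{equation}\label{variance}
d_Y(p,\mathrm{bar}(\xi))^2+\E\, d_Y(\mathrm{bar}(\xi),\xi)^2\leq \E\, d_Y(p,\xi)^2\qquad(p\in Y);
\end{equation}
see \cite{St}. We write $[n]=\{1,\ldots,n\}$. In this section and the next, $f$, $g$ and $F$ denote maps into an arbitrary $\CAT$ space $Y$.

\begin{lemma}[cf. Enflo \cite{En}]\label{enflo-lemma}
Let $(y_1,y_1'),\ldots,(y_n,y_n')$ be independent random pairs with finitely many values, each with a symmetric law. Let $y^{(i)}$ be obtained from $y=(y_1,\ldots,y_n)$ by replacing $y_i$ with $y_i'$. Then
$\E D_F(y,y')\leq\sum_{i}\E D_F(y,y^{(i)})$.
\end{lemma}

\begin{proof}
In a $\CAT$ space, the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides. By Enflo's induction, the same holds for the main diagonals and the edges of any image of $\{0,1\}^n$. Apply this to the cube $\prod_i\{y_i,y_i'\}$. Each main diagonal has the law of $(y,y')$, and each edge in direction $i$ has the law of $(y,y^{(i)})$.
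\end{proof}

The next lemma is a form of the metric Markov cotype inequality of Mendel and Naor, and we prove it by their martingale method. A Markov chain is {\em lazy} if it stays at each state with probability at least $1/2$.

\begin{lemma}[cf. \cite{MN13}]\label{smoothing-lemma}
Let $(\xi_j)$ be a lazy stationary reversible Markov chain on a finite set, and let $t\geq1$. For every $f$ there is $g$ such that
\[
\E\, d_Y(f(\xi_0),g(\xi_0))^2\leq \E D_f(\xi_0,\xi_t),\qquad
t\,\E D_g(\xi_0,\xi_1)\leq 6\,\E D_f(\xi_0,\xi_t).
\]
\end{lemma}

\begin{proof}
Put $f_0=f$, and let $f_{j+1}(x)$ be the barycenter of $f_j(\xi_1)$ given $\xi_0=x$. Set
\[
a_j=\E\, d_Y(f_{j+1}(\xi_0),f_j(\xi_1))^2,\qquad b_j=\E\, d_Y(f(\xi_0),f_j(\xi_{t-j}))^2 .
\]
Since a barycenter minimizes the mean squared distance, reversibility gives $a_{j+1}\leq\E\, d_Y(f_j(\xi_0),f_{j+1}(\xi_1))^2=a_j$. By \eqref{variance}, we have $b_j\geq b_{j+1}+a_j$ for $j<t$. Thus $b_t+ta_{t-1}\leq b_0$. Take $g=f_t$. Laziness gives $\E\, d_Y(f_{t-1}(\xi_1),f_t(\xi_1))^2\leq 2a_{t-1}$, and so $\E D_g(\xi_0,\xi_1)\leq 6a_{t-1}$.
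\end{proof}

The iteration below is that of Reingold, Vadhan and Wigderson \cite{RVW}, as adapted to metric targets in \cite{MN14,MN15}. A loop contributes one to the degree.

\begin{proposition}[cf. \cite{MN14,MN15}]\label{zigzag-prop}
Suppose that a graph $G_*$ with $\Delta\geq2$ vertices is regular of degree $\delta\geq 2$, and that $\gamma(G_*)\log\delta\leq 10^{-5}\log\Delta$. Then statement $\mathrm{(ii)}$ of Theorem~\ref{main-th} holds.
\end{proposition}

\begin{proof}
Write $\gamma_*=\gamma(G_*)$. Real-valued maps show that $\gamma_*\geq1/2$. The complete graph with loops on $\Delta$ vertices has $\gamma=1$. So it suffices to turn a $\Delta$-regular graph $G$ with $\gamma(G)\leq18$ into a larger one.

Label the oriented edges leaving each vertex of $G$ by $V(G_*)$. Edge reversal is then an involution $\iota$ of $V(G)\times V(G_*)$. Let $G'$ be the $4\delta$-regular graph on this set with a copy of $G_*$ on each fibre $\{v\}\times V(G_*)$, with $\delta$ edges from each $x$ to $\iota(x)$, and with $2\delta$ further loops at each vertex. Given $f$, let $e_1$ be the mean of $D_f$ over the edges of the copies of $G_*$, and let $e_2$ be the mean of $D_f(x,\iota(x))$. Let $g(v)$ be the barycenter of $f$ on the fibre of $v$. The mean squared distance between $f$ and $g$ is at most $\gamma_*e_1$. Hence the mean of $D_f$ over all pairs is at most
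\[
3\bigl(2\gamma_*e_1+18\cdot3(2\gamma_*e_1+e_2)\bigr)\leq330\gamma_*(e_1+e_2),
\]
and $\gamma(G')\leq1320\gamma_*$.

Put $t=\lceil8000\gamma_*\rceil$. By Lemma~\ref{smoothing-lemma}, the $t$-th power of $G'$ has $\gamma\leq3(2+6\gamma(G')/t)\leq9$. Its degree is $(4\delta)^t\leq\delta^{3t}\leq\Delta$. Repeat its edges $\lfloor\Delta/(4\delta)^t\rfloor$ times and add loops. The result is $\Delta$-regular and has $\gamma\leq18$.
\end{proof}

\section{Inequalities of large entropy}\label{entropy-sec}

This section is devoted to the following proposition. The letter $C$ stands for universal constants.

\begin{proposition}\label{entropy-prop}
Suppose that \eqref{qm} is a $\CAT$ quadratic metric inequality of degree at most $d$, where $d\geq2$, and that $H=H(\mu)>0$. Then there is a regular graph $G_*$, of degree $\delta\geq2$ and with at least two vertices, such that
\[
\gamma(G_*)\log\delta\leq \frac{C(K+1)\log d}{H}\,\log|V(G_*)| .
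\]
\end{proposition}

We will replace $\mu$ by a partition into large cells of equal size, and then identify the cells with the lines of a Hamming cube.

We begin by putting both sides of \eqref{qm} over one measure. Regard the support of $\nu$ as a graph on $V$, with path distance $\dist$. Let $p$ be the second marginal of $\mu$, and let $q$ be the marginal of $\nu$. Let $\pi_0$ be the average of $p$, $q$ and the uniform measure. Let $\pi$ be the probability measure proportional to
\[
x\mapsto\sum_{z\in V}(2d)^{-\dist(x,z)}\pi_0(z).
\]
This function has total mass at most $2$. Thus $\pi$ is positive, $\pi\geq p/6$, $\pi\geq q/6$, and the values of $\pi$ at adjacent points differ by a factor of at most $2d$. The formula $Q(x,z)=\nu(x,z)/(12\pi(x))$ for $x\neq z$ defines a lazy transition kernel that is reversible with respect to $\pi$. For $F$ defined on $V^n$, put
\[
\cE_n(F)=\sum_{i=1}^n\E D_F(u,u^{[i]}),
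\]
where $u$ has law $\pi^n$ and $u^{[i]}$ results from one step of $Q$ in the $i$-th coordinate.

Define a random pair $(A,y)$ as follows. With probability $1/6$, sample it from $\mu$. Otherwise, sample $y$ from $(6\pi-p)/5$ and put $A=(y,*)$. Then $y$ has law $\pi$, and its conditional entropy given $A$ is $h=H/6$. If $y'$ is a conditionally independent copy of $y$ given $A$, the triangle inequality and \eqref{qm} give $\E D_f(y,y')\leq8K\cE_1(f)$. Let $(\mathbf A,\mathbf y,\mathbf y')$ consist of $n$ independent copies of $(A,y,y')$. By Lemma~\ref{enflo-lemma},
\begin{equation}\label{tensor}
\E D_F(\mathbf y,\mathbf y')\leq 8K\cE_n(F).
\end{equation}

\begin{lemma}\label{block-lemma}
Let $n$ be large and $\ell=\lceil e^{nh/2}\rceil$. There is a random family $\cS$ of disjoint $\ell$-element subsets of $V^n$, called blocks, with the following properties.
\begin{enumerate}
\item[$\mathrm{(a)}$] The measure $\pi^n$ is constant on each block, and the union of the blocks always has measure at least $1/64$.
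\item[$\mathrm{(b)}$] Let $u$ have law $\pi^n$ and be independent of $\cS$. Let $u^*$ be uniform in the block containing $u$, with $u^*=u$ if there is no such block. Then $\E D_F(u,u^*)\leq512K\cE_n(F)$ for every $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the empirical distribution of the $n$ pairs $(A_i,y_i)$. It takes $n^{O(1)}$ values. Given $(\mathbf A,\tau)$, the sequence $\mathbf y$ is uniform on a set $T\subseteq V^n$, on which $\pi^n$ is constant. We have
\[
\Prob(|T|<2\ell)\leq\Prob\bigl(\Prob(\mathbf y\mid\mathbf A)>e^{-3nh/4}\bigr)+n^{O(1)}\,2\ell e^{-3nh/4}.
\]
By the law of large numbers, this is at most $1/3$ for large $n$. When $|T|\geq2\ell$, choose a uniformly random $2\ell$-element subset of $T$. Let $\rho(R)$ be the probability that the set $R$ is chosen, and let $\overline D(R)$ be the mean of $D_F$ over $R\times R$. Then
\begin{equation}\label{rho}
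\sum_R\rho(R)\geq\frac23,\qquad
\sum_{R\ni u}\frac{\rho(R)}{2\ell}\leq\pi^n(u),\qquad
\sum_R\rho(R)\overline D(R)\leq32K\cE_n(F).
\end{equation}
Indeed, the last sum is at most $\E\overline D(T)$. By the triangle inequality through $F(\mathbf y')$, this is at most $4\,\E D_F(\mathbf y,\mathbf y')$, and \eqref{tensor} applies.

Now select each $R$ independently, with probability $\theta_R=\rho(R)/(8\pi^n(R))$. By \eqref{rho}, we have $\sum_{R\ni u}\theta_R\leq1/8$ for every $u$. Given that $R$ is selected, Markov's inequality shows that with probability at least $3/4$ it has $\ell$ points that lie in no other selected set. In that case, choose $\ell$ such points as a block. The expected measure of the union of the blocks is at least $\frac38\sum_R\theta_R\pi^n(R)\geq1/32$. For this family,
\[
\E D_F(u,u^*)\leq\sum_R\theta_R\,\frac{\pi^n(R)}{2}\cdot4\overline D(R)\leq8K\cE_n(F).
\]
The union has measure at least $1/64$ with probability at least $1/64$. We obtain $\cS$ by conditioning on this event.
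\end{proof}

Fix $n$ and $\cS$. The family $\cS$ may take very many values. To make their number negligible, we use the same $\cS$ in $N$ independent copies of $V^n$, where $N$ is large.

Put $t=nN$. Let $(\xi_j)$ be the stationary chain on $V^t=(V^n)^N$ that applies $Q$ to one of the $t$ coordinates, chosen uniformly. Let $\cS$ and $\cS'$ be independent copies of the random family, independent of the chain, and set
\[
w=(\xi_0,\cS),\qquad w'=(\xi_t,\cS').
\]
The law of $(w,w')$ is symmetric. Let $W$ be the set of values of $w$, and let $P$ be its law. Put
\[
r=\lceil N/128\rceil,\qquad k=\ell^r,\qquad \Delta=(8d)^t .
\]
Call an element of $W$ {\em good} if at least $r$ of its $N$ components in $V^n$ lie in blocks. Its {\em cell} is obtained by varying the first $r$ such components within their blocks. The cells partition the good elements, each cell has $k$ elements, and $P$ is constant on each cell. Moreover,
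\begin{equation}\label{logk}
\log k\geq tH/1536 .
\end{equation}
Let $w''$ be uniform in the cell of $w$, with $w''=w$ if $w$ is not good.

\begin{lemma}\label{cell-lemma}
The following hold for large $N$.
\begin{enumerate}
\item[$\mathrm{(a)}$] The good elements have total measure $\beta\geq1/2$.
\item[$\mathrm{(b)}$] Each value of $w$ is compatible with at most $\Delta$ values of $w'$, and these satisfy $P(w')\leq\Delta P(w)$.
\item[$\mathrm{(c)}$] $\E D_f(w,w'')\leq C(K+1)\,\E D_f(w,w')$ for every $f$ defined on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{block-lemma}(a) and the law of large numbers.

In $t$ steps, there are at most $4^t$ possibilities for the multiset of chosen coordinates. Hence at most $(4(d+1))^t\leq(6d)^t$ states can be reached, and $\pi^t$ changes by a factor of at most $(2d)^t$. The law of $\cS$ does not depend on $N$, so (b) follows.

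To prove (c), put $e=\E D_f(w,w')$ and $F(u)=\mathrm{bar}(f(u,\cS))$. Two applications of \eqref{variance} give
\[
\E D_F(\xi_0,\xi_t)+2\,\E\, d_Y(f(w),F(\xi_0))^2\leq e .
\]
Lemma~\ref{smoothing-lemma} provides $g$ with $\E\, d_Y(F(\xi_0),g(\xi_0))^2\leq e$ and $\cE_t(g)\leq6e$. Let $\xi^*$ be obtained from $\xi_0$ by resampling all $N$ components independently within their blocks. We apply Lemma~\ref{enflo-lemma} conditionally on $\cS$, and then average over $\cS$. Since $\xi_0$ is independent of $\cS$, Lemma~\ref{block-lemma}(b) applies to each component with the others fixed. This gives
\[
\E D_g(\xi_0,\xi^*)\leq512K\cE_t(g)\leq CKe .
\]
Write $w''=(\xi'',\cS)$, and sample $\xi''$ and $\xi^*$ independently given $w$. Then $(\xi'',\xi^*)$ has the law of $(\xi_0,\xi^*)$, so $\E D_g(\xi_0,\xi'')\leq CKe$. As $w''$ has the law of $w$, the triangle inequality along
$f(w),F(\xi_0),g(\xi_0),g(\xi''),F(\xi''),f(w'')$ yields (c).
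\end{proof}

\begin{proof}[Proof of Proposition~\ref{entropy-prop}]
Let $m$ be the least positive integer with $k^m\min_WP\geq1$. By \eqref{logk}, $m$ stays bounded as $N\to\infty$. Put
\[
c(w)=\lceil P(w)k^m/\beta\rceil,\qquad \widetilde W=\{(w,j):w\in W,\ j\in[c(w)]\},
\]
and give $(w,j)$ the mass $P(w)/c(w)$. This mass lies between $k^{-m}/4$ and $k^{-m}$. The function $c$ is constant on cells. Call a subset of $\widetilde W$ a {\em row} if it is the product of a cell with a singleton $\{j\}$. The number of rows is between $k^{m-1}$ and $2k^{m-1}$, and at most $2k^m$ elements of $\widetilde W$ lie in no row. Hence, for each $i\in[m]$, there is an at most $4$-to-$1$ map $\psi_i:\widetilde W\to[k]^m$ that sends every row bijectively onto a line in direction $i$, in such a way that every line in that direction occurs.

Let $\zeta$ be uniform in $(0,1]$ and independent of everything else. Put $\Psi_i(w)=\psi_i(w,\lceil\zeta c(w)\rceil)$. Let $v$ and $v'$ be independent and uniform in $[k]^m$, and let $g$ be defined on $[k]^m$. Each row has mass at least $k^{1-m}/4$. Applying Lemma~\ref{cell-lemma}(c) to $g\circ\Psi_i$ for each fixed $\zeta$, we obtain
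\[
\E D_g(v,v^{(i)})\leq4\,\E D_g(\Psi_i(w),\Psi_i(w''))\leq C(K+1)\,\E D_g(\Psi_i(w),\Psi_i(w')).
\]
Let $\lambda$ be the law of $(\Psi_i(w),\Psi_i(w'))$, where $i$ is uniform in $[m]$. Lemma~\ref{enflo-lemma} gives
\begin{equation}\label{cube}
\E D_g(v,v')\leq Cm(K+1)\sum_{x,y}\lambda(x,y)D_g(x,y).
\end{equation}

The measure $\lambda$ is symmetric, and its marginal is at most $4k^{-m}$ at each point. Given $x=\Psi_i(w)$, there are at most $4m$ choices of $(i,w,\lceil\zeta c(w)\rceil)$, and then at most $\Delta$ choices of $w'$. These leave at most $c(w')/c(w)+2\leq2\Delta+2$ choices of $\lceil\zeta c(w')\rceil$. Thus $\lambda(x,y)>0$ for at most $\delta_0=16m\Delta^2$ points $y$.

Join $x$ and $y$ by $\lceil\delta_0k^m\lambda(x,y)\rceil$ edges. All degrees are at most $\delta=5\delta_0$, and we add loops to get a $\delta$-regular graph $G_*$. Its edge measure is at least $\lambda/5$, so $\gamma(G_*)\leq Cm(K+1)$ by \eqref{cube}. For large $N$, we have $\log\delta\leq Ct\log d$, while $\log|V(G_*)|\geq mtH/1536$ by \eqref{logk}. The proposition follows.
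\end{proof}

\section{A branched cone}\label{cone-sec}

Fix $a\geq1$ and $M\geq1$. We consider maps $f$ from a finite set $S$ into a $\CAT$ space $Y$ such that
\begin{equation}\label{kraft}
\sum_{z\in S}e^{-D_f(x,z)}\leq M\qquad(x\in S).
\end{equation}
Our aim is to pull apart distant portions of a graph whose images under $f$ are close. We place the image in a cone over $Y$, and give each portion its own sheet outside a convex ball. Cones were used for embedding purposes in \cite{Gr01,Ko}, and branching along convex sets is a familiar source of $\CAT$ spaces (see \cite{Al}). The difficulty here is to make each sheet locally convex while keeping it near its own portion of the image. Lemma~\ref{semiconvex-lemma} shows that \eqref{kraft} makes this possible.

Fix a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $\Lambda\geq1$, put $\kappa(s)=e^{-8s}\chi(s-\Lambda^2+1)$. Then $\kappa$ is nonincreasing and vanishes for $s\geq\Lambda^2$. Also, $|\kappa'(s)|,|\kappa''(s)|\leq C_1e^{-8s}$ for a universal $C_1\geq1$. Set $b=2C_1+4C_1^2$. For nonempty $J\subseteq S$ and $y\in Y$, define
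\[
Z_J(y)=\sum_{z\in J}\kappa\bigl(d_Y(y,f(z))^2\bigr),\quad
\varphi_J(y)=\log\log\frac{eM}{Z_J(y)},\quad
\delta_J(y)=d_Y(y,f(J)),
\]
where $\varphi_J(y)=\infty$ if $Z_J(y)=0$.

\begin{lemma}\label{semiconvex-lemma}
Assume \eqref{kraft}.
\begin{enumerate}
\item[$\mathrm{(a)}$] We have $\varphi_J\geq\log(1+4\delta_J^2)$ on $Y$, and $\varphi_J\leq\log\log(eM)$ on $f(J)$.
\item[$\mathrm{(b)}$] Suppose that $Me^{-4(\Lambda^2-1)}\leq e^{-8L_1^2}$. If $\sigma$ is a unit speed geodesic on which $\delta_J\leq L_1$, then $\varphi_J(\sigma(t))+bt^2/2$ is finite and convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y\in Y$ and put $\alpha_z=d_Y(y,f(z))^2$. If $f(x)$ is a point of $f(S)$ nearest to $y$, then $D_f(x,z)\leq4\alpha_z$. Hence
\begin{equation}\label{kraft4}
\sum_{z\in S}e^{-4\alpha_z}\leq M .
\end{equation}
Therefore $Z_J(y)\leq Me^{-4\delta_J(y)^2}$. Since $Z_J\geq1$ on $f(J)$, (a) follows.

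For (b), let $y=\sigma(0)$ be an interior point. Put
\[
Z=Z_J(y),\qquad Z^*=\sum_{z\in J}e^{-8\alpha_z},\qquad \psi=\log(eM/Z)\geq1 .
\]
The hypothesis implies $L_1^2\leq\Lambda^2-1$, so $Z\geq e^{-8L_1^2}$. By \eqref{kraft4}, we have $Z^*-Z\leq Me^{-4(\Lambda^2-1)}$. Thus $Z\leq Z^*\leq2Z$. Jensen's inequality for the weights $e^{-8\alpha_z}/Z^*$, together with \eqref{kraft4}, gives
\begin{equation}\label{moment}
\sum_{z\in J}4\alpha_ze^{-8\alpha_z}\leq Z^*\log(M/Z^*)\leq2Z\psi .
\end{equation}
The convex function $d_Y(\sigma(t),f(z))^2$ has a supporting line $\alpha_z+\beta_zt$ with $\beta_z^2\leq4\alpha_z$. So the smooth function $\widetilde Z(t)=\sum_{z\in J}\kappa(\alpha_z+\beta_zt)$ is at least $Z_J(\sigma(t))$, with equality at $t=0$. By \eqref{moment} and the Cauchy--Schwarz inequality,
\[
\widetilde Z''(0)\leq2C_1Z\psi,\qquad \widetilde Z'(0)^2\leq4C_1^2Z^2\psi .
\]
For $\widetilde\psi=\log(eM/\widetilde Z)$, this yields $\widetilde\psi''(0)\geq-2C_1\psi$ and $\widetilde\psi'(0)^2\leq4C_1^2\psi$. Hence $(\log\widetilde\psi)''(0)\geq-b$. Thus, at every interior point, the continuous function $\varphi_J\circ\sigma$ has a smooth local lower support function with second derivative at least $-b$. This proves (b).
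\end{proof}

\begin{lemma}\label{gluing-lemma}
For every sufficiently small $\varepsilon>0$, there is $\Lambda=\Lambda(a,M,\varepsilon)$ with the following property. Let $f:S\to Y$ satisfy \eqref{kraft}. Let $\sim$ be a reflexive symmetric relation on $S$ that is transitive on every subset whose image has diameter at most $2\Lambda+2a$. Then there are a $\CAT$ space $\Omega$, a point $o\in\Omega$ and a map $g:S\to\Omega$ such that
\begin{enumerate}
\item[$\mathrm{(a)}$] $d_\Omega(o,g(x))=3/4$ for all $x$;
\item[$\mathrm{(b)}$] $d_\Omega(g(x),g(x'))\leq\varepsilon a$ if $x\sim x'$ and $d_Y(f(x),f(x'))\leq a$;
\item[$\mathrm{(c)}$] $d_\Omega(g(x),g(x'))\geq1/4$ if $x\not\sim x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\varepsilon a\leq1$ and $\varepsilon^2\log\log(eM)\leq b/3$. Put $L=e^{b/\varepsilon^2}\geq1/\varepsilon$. Choose $\Lambda\geq L+2a$ so that the hypothesis of Lemma~\ref{semiconvex-lemma}(b) holds with $L_1=L+2a$. Put $\omega_J=1+\varepsilon^2\varphi_J/b\geq1$. By Lemma~\ref{semiconvex-lemma}(a),
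\begin{equation}\label{omega}
\omega_J\leq4/3\ \text{ on }f(J),\qquad \omega_J(y)\leq2\ \Longrightarrow\ \delta_J(y)\leq L .
\end{equation}
Let $\mathcal C$ be the Euclidean cone over $(Y,\varepsilon d_Y)$, with apex $o$ and points $(s,y)$. It is a $\CAT$ space \cite[II.3.14]{BH}. Let $B=\{s\leq1/2\}\subseteq\mathcal C$.

\smallskip
\textsc{Step 1}: {\em The set $\Omega$ and its pieces.}
For $y\in Y$, let $S(y)$ and $S^+(y)$ be the preimages under $f$ of the closed balls about $y$ of radii $\Lambda$ and $\Lambda+a$. On both sets $\sim$ is an equivalence relation. Define
\[
\Omega=B\cup\bigl\{(s,y,I):\ I\text{ is a class of }S(y),\ \ 1/2<s\leq1/\omega_I(y)\bigr\}.
\]
Forgetting the label $I$ gives a projection $\Omega\to\mathcal C$.

Let $y_0\in Y$, and let $O$ be the closed ball of radius $a$ about $y_0$. For a class $J$ of $S^+(y_0)$ with $\delta_J(y_0)\leq L+a$, put
\[
Q(y_0,J)=\{(s,y)\in\mathcal C:\ y\in O,\ s\,\omega_J(y)\leq1\}.
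\]
This closed set is convex. Indeed, we have $\delta_J\leq L_1$ on $O$. So along a geodesic of $O$, parametrized by the angle $\varepsilon d_Y$, Lemma~\ref{semiconvex-lemma}(b) gives $\omega_J''\geq-1\geq-\omega_J$ in the sense of distributions. The cone over this geodesic is a flat sector of angle less than $\pi$, and $\omega_J''+\omega_J\geq0$ means that $s\,\omega_J$ is convex on it.

For $y\in O$, the set $I=J\cap S(y)$ is nonempty because $L_1\leq\Lambda$. It is a class of $S(y)$, and $\omega_I(y)=\omega_J(y)$ because $\kappa$ vanishes on $[\Lambda^2,\infty)$. By attaching this label to the points with $s>1/2$, we regard $Q(y_0,J)$ as a subset of $\Omega$. We call $B$ and the sets $Q(y_0,J)$ the {\em pieces} of $\Omega$. Each piece contains $o$ and carries the metric of $\mathcal C$.

\smallskip
\textsc{Step 2}: {\em The local structure.}
Let $\Omega_O$ be the part of $\Omega$ that projects into the cone over $O$. By \eqref{omega}, each point of $\Omega_O\setminus B$ lies in $Q(y_0,J)$ for exactly one $J$. Thus $\Omega_O$ is obtained from the convex set $B\cap\Omega_O$ by attaching the finitely many sets $Q(y_0,J)$ along the closed convex sets $Q(y_0,J)\cap B$. By Reshetnyak's gluing theorem \cite[II.11.1]{BH}, the glued metric $d_O$ on $\Omega_O$ is $\CAT$.

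We claim that if two points of $\Omega_O$ lie in a common piece, then they lie in $B$ or in a common piece of the form $Q(y_0,J)$. Let the given piece be $Q(y_1,J_1)$. We may assume that the first point is $(s,y,I)\notin B$ and that the second projects to $(s',y')$ with $s'>0$. Let $J$ be the class of $S^+(y_0)$ containing $I$. By \eqref{omega}, some $z\in I\subseteq J\cap J_1$ satisfies $d_Y(y,f(z))\leq L$. Since $d_Y(y,y')\leq2a$, we have $z\in S(y')$. Hence $J\cap S(y')$ and $J_1\cap S(y')$ are the same class. So the second point also lies in $Q(y_0,J)$, as claimed.

\smallskip
\textsc{Step 3}: {\em The metric.}
A {\em chain} is a finite sequence in $\Omega$ in which any two consecutive points lie in a common piece. Its length is measured in $\mathcal C$. Let $d_\Omega$ be the infimum of the lengths of chains with given endpoints. The projection to $\mathcal C$ is $1$-Lipschitz for $d_\Omega$.

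There is $\eta>0$ such that the ball of radius $4\eta$ about any point $(s,y_0)$ of $\mathcal C$ lies in $B$ if $s\leq1/4$, and lies in the cone over $O$ if $s>1/4$. Short chains near a point therefore stay in $B$ or in one set $\Omega_O$. By Step 2, every closed $\eta$-ball of $\Omega$ is isometric to a closed ball of $B$ or of some $(\Omega_O,d_O)$. So $d_\Omega$ is a complete, locally $\CAT$ metric. It is a length metric because the pieces are convex.

For $\theta\in[0,1]$, multiply the coordinate $s$ by $\theta$, and drop the label when $\theta s\leq1/2$. This map preserves each piece and is $1$-Lipschitz, both on $\Omega$ and as a function of $\theta$. Hence $\Omega$ is contractible. By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, it is a $\CAT$ space.

\smallskip
\textsc{Step 4}: {\em The map.}
Put $g(x)=(3/4,f(x),I_x)$, where $I_x$ is the class of $x$ in $S(f(x))$. This is a point of $\Omega$ by \eqref{omega}, and (a) is clear. In the situation of (b), both $g(x)$ and $g(x')$ lie in $Q(f(x),J)$, where $J$ is the class of $x$. This proves (b).

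Finally, consider a chain of length less than $1/4$ from $g(x)$ to $g(x')$. Each of its points has the form $(s,y,I)$ with $s>1/2$ and $\varepsilon d_Y(y,f(x))<1$. In particular, $x\in S(y)$. Suppose that two consecutive points lie in $Q(y_0,J)$ and that the label of the first contains $x$. Then $x\in J$, so the label of the second also contains $x$. By induction, $x\in I_{x'}$, that is, $x\sim x'$. This proves (c).
\end{proof}

\begin{proposition}\label{separation-prop}
For every $d$ and $\varepsilon>0$, there is $R=R(d,a,M,\varepsilon)$ with the following property. Let $G$ be a finite graph of maximum degree at most $d$, with vertex set $S$. Suppose that a map $f$ from $S$ into a $\CAT$ space satisfies \eqref{kraft}, and that $D_f\leq a^2$ on edges. Then there is a map $g$ from $S$ into a $\CAT$ space of diameter at most $2$ such that $D_g\leq\varepsilon^2$ on edges, and $D_g(x,y)\geq1/32$ whenever $\dist(x,y)>R$.
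\end{proposition}

\begin{proof}
It suffices to treat small $\varepsilon$ and to obtain the bound $\varepsilon^2(a+1)^2$ on edges. Take $\Lambda$ from Lemma~\ref{gluing-lemma} and put $\Lambda_1=2\Lambda+2a$. For $i\geq1$, call $x$ {\em $i$-bad} if some $z$ satisfies
\[
D_f(x,z)\leq\Lambda_1^2,\qquad 2^i<\dist(x,z)\leq2^{i+1}.
\]
By \eqref{kraft}, each vertex is $i$-bad for at most $Me^{\Lambda_1^2}$ values of $i$. Let $S_i$ be the set of vertices that are not $i$-bad. The relation $\dist(x,z)\leq2^i$ on $S_i$ satisfies the hypothesis of Lemma~\ref{gluing-lemma}. Let $\Omega_i$, $o_i$ and $g_i$ be given by that lemma.

Put $\theta_i(x)=\min\{1,\varepsilon\dist(x,S\setminus S_i)\}$. For $x\in S_i$, let $\hat g_i(x)$ be the point at distance $3\theta_i(x)/4$ from $o_i$ on the geodesic to $g_i(x)$. For $x\notin S_i$, put $\hat g_i(x)=o_i$. By convexity of the metric, $\hat g_i$ sends adjacent vertices to points at distance at most $\varepsilon a+\varepsilon$.

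For each $x$, we have $\theta_i(x)<1$ for at most $k=\lceil Me^{\Lambda_1^2}(d+1)^{1/\varepsilon}\rceil$ values of $i$. Let $g=(\hat g_i)_{i\in[4k]}$. We regard it as a map into the product of the closed unit balls about the points $o_i$, rescaled so that $D_g=\frac1{4k}\sum_iD_{\hat g_i}$. Put $R=2^{4k}$, and suppose that $\dist(x,y)>R$. At least $2k$ indices satisfy $\theta_i(x)=\theta_i(y)=1$, and each of them has $D_{\hat g_i}(x,y)\geq1/16$. Hence $D_g(x,y)\geq1/32$.
\end{proof}

\begin{corollary}\label{embedding-coro}
Let $X$ have bounded geometry. Suppose that for each $j\geq1$ there are $a_j$ and $M_j$ such that every finite $S\subseteq X$ has a map $f$ into a $\CAT$ space that satisfies \eqref{kraft} with $M=M_j$, and satisfies $D_f(x,y)\leq a_j^2$ whenever $d_X(x,y)\leq j$. Then $X$ embeds coarsely into a $\CAT$ space.
\end{corollary}

\begin{proof}
Fix $j$. Join distinct points of $S$ when their distance is at most $j$. The degree is bounded independently of $S$, and the path distance is at least $d_X/j$. Apply Proposition~\ref{separation-prop} with $\varepsilon=2^{-j}$, and take an ultralimit along an exhaustion of $X$ by finite sets. We obtain a number $R_j$ and a map $g_j$ from $X$ into a $\CAT$ space such that $D_{g_j}\leq4$ everywhere, $D_{g_j}\leq4^{-j}$ where $d_X\leq j$, and $D_{g_j}\geq1/32$ where $d_X>jR_j$. The map $g=(g_j)_{j\geq1}$ into the $\ell_2$-product satisfies
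\[
\tfrac1{32}\,\bigl|\{j:jR_j<d_X(x,y)\}\bigr|\leq D_g(x,y)\leq4d_X(x,y)+1 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main-th}}\label{proof-sec}

The two preceding sections are linked by a duality argument, similar in spirit to those of \cite{ANN,Te}.

\begin{proposition}\label{duality-prop}
Suppose that every $\CAT$ quadratic metric inequality of degree at most $d$ satisfies $H(\mu)\leq C_0(K+1)$, where $C_0\geq1$. Then every finite simple graph of maximum degree at most $d$ has a map $f$ into a $\CAT$ space that satisfies \eqref{kraft} with $M=e^{C_0+1}$, and satisfies $D_f\leq2C_0$ on edges.
\end{proposition}

\begin{proof}
We may assume that the graph has an edge. Let $\mathcal D$ be the convex set of functions $D_f$ that are at most $2C_0$ on edges. Write $\mu(D)=\sum_{x,y}\mu(x,y)D(x,y)$. We first show that every probability measure $\mu$ on pairs of vertices satisfies
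\begin{equation}\label{each-mu}
\inf_{D\in\mathcal D}\bigl(H(\mu)-\mu(D)\bigr)\leq C_0 .
\end{equation}
If $H(\mu)\leq C_0$, take $D=0$. Otherwise, put $K=(H(\mu)-C_0)/(2C_0)$, so that $H(\mu)>C_0(K+1)$. The vectors $(\mu(D_f)-KD_f(e))_e$, indexed by the edges $e$, form a convex cone. If this cone missed the open positive orthant, a separating hyperplane would give a measure $\nu$ on the edges for which \eqref{qm} always holds. This contradicts the hypothesis. So some $f$ satisfies $\mu(D_f)>K\max_eD_f(e)$. Rescale it so that $\mu(D_f)=H(\mu)-C_0$. Then $D_f\in\mathcal D$, which proves \eqref{each-mu}.

The function $H(\mu)-\mu(D)$ is continuous, concave in $\mu$ and affine in $D$, and $\mu$ ranges over a compact convex set. By the minimax theorem \cite{Si} and \eqref{each-mu}, some $D\in\mathcal D$ satisfies $\max_\mu(H(\mu)-\mu(D))\leq C_0+1$. By the Gibbs variational principle, this maximum equals $\max_x\log\sum_ye^{-D(x,y)}$.
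\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-th}]
If (iv) fails, then Proposition~\ref{duality-prop} applies for every $d$. Every space of bounded geometry then satisfies the hypothesis of Corollary~\ref{embedding-coro}, so (i) fails. Thus (i) implies (iv). By Propositions~\ref{entropy-prop} and~\ref{zigzag-prop}, (iv) implies (ii). Clearly, (ii) implies (iii).

Suppose that (i) fails. For each sequence of finite connected regular graphs of a common degree, choose a coarse embedding of its coarse disjoint union into a $\CAT$ space. Glue all these spaces at one point to get a $\CAT$ space $Y$. Let $(G_n)$ be such a sequence with $|V(G_n)|\to\infty$. The images of its edges have bounded length, while the mean squared distance between the images of two independent vertices tends to infinity. So $\gamma(G_n,Y)\to\infty$. A disconnected graph has $\gamma(G,Y)=\infty$. Hence $Y$ admits no expander, and (iii) fails.
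\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion-th}]
Apply Corollary~\ref{embedding-coro} to the restrictions of $f$ to finite sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-coro}]
Suppose that (iv) fails, and let $\Gamma$ be a sofic group with a finite symmetric generating set $\Sigma$. There are finite sets $V_n$ and maps $\sigma_n:\Gamma\to\mathrm{Sym}(V_n)$ with the following property. For fixed $s,s'\in\Gamma$, a proportion $1-o(1)$ of the points $v$ satisfy $\sigma_n(ss')v=\sigma_n(s)\sigma_n(s')v$, and also $\sigma_n(s)v\neq v$ if $s\neq1$. Form the simple graph on $V_n$ that joins $v$ to $\sigma_n(s)v$ for $s\in\Sigma$. Its degree is at most $2|\Sigma|$.

Fix $\varepsilon>0$. Propositions~\ref{duality-prop} and~\ref{separation-prop} give maps $g_n:V_n\to Y_n$ with a constant $R$ that does not depend on $n$. Regard $g_n$ as a point of $Y_n^{V_n}$, with the normalized $\ell_2$-metric. The group $\mathrm{Sym}(V_n)$ acts isometrically on this space. Since $Y_n$ has diameter at most $2$, the maps $\sigma_n$ induce an isometric action of $\Gamma$ on the ultralimit. Each generator moves the point $(g_n)$ by at most $\varepsilon$. If $s$ has word length greater than $R$, then $\dist(v,\sigma_n(s)v)>R$ for a proportion $1-o(1)$ of the points $v$. So $s$ moves $(g_n)$ by at least $32^{-1/2}$. The $\ell_2$-product of these actions for $\varepsilon=2^{-j}$, $j\geq1$, is proper.
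\end{proof}

\end{document}
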